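\documentclass[11pt]{article}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ratio}{\frac{\log k}{\log\log k}}

\title{{\bf Partitioning a Graph into Small Pieces \\ with a Sublogarithmic Approximation Ratio}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\em $k$-Vertex Separator}, one deletes as few vertices as possible from a graph so that no connected component has more than $k$ vertices. Lee (SODA 2017) gave an $O(\log k)$-approximation in time $2^{O(k)}n^{O(1)}$, which matches the integrality gap of the spreading metric relaxation. We give a randomized $O(\log k/\log\log k)$-approximation within the same time bound.

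Our main tool is a rounding theorem. It turns a random partition that has parts of size at most $k$ and rarely cuts each edge into a vertex separator, and it loses only a factor $O(\log k/\log\log k)$. The random partition is found by a random contraction algorithm guided by multiflows.

Both steps also work when only a prescribed set of vertices counts towards the size of a component. As a consequence, the ratio improves from $O(\log k)$ to $O(\log k/\log\log k)$ for $k$-Path Transversal, and for vertex deletion to treewidth, pathwidth or treedepth at most $k$.
\end{abstract}

\section{Introduction}
This paper is about the following problem.
\begin{itemize}
\item[] {\bf $k$-Vertex Separator}
\item[] {\bf Input}: An $n$-vertex undirected graph $G=(V,E)$ and a positive integer $k$.
\item[] {\bf Output}: A set $S\subseteq V$ for which no component of $G-S$ has more than $k$ vertices.
\item[] {\bf Goal}: Make $|S|$ as small as possible.
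\end{itemize}
In {\em $k$-Subset Vertex Separator}, the input also contains a set $R\subseteq V$ of {\em red} vertices, and only red vertices count towards the bound $k$. Deleting edges instead of vertices gives {\em $k$-Edge Separator} and {\em $k$-Subset Edge Separator}. We write $\OPT$ for the optimum of the problem under discussion. A {\em $(b,c)$-bicriteria approximation} deletes at most $c\cdot\OPT$ elements and meets the bound $bk$ in place of $k$. Three lines of work are relevant to our results.

\paragraph{Graph Partitioning.}
For $k$-Edge Separator, Even et al.~\cite{ENRS99} obtained an $(O(1),O(\log n))$-bicriteria approximation from spreading metrics. Krauthgamer et al.~\cite{KNS09} improved the ratio to $O(\sqrt{\log n\log(n/k)})$. For vertex deletion with $k=\Omega(n)$, the work of Feige et al.~\cite{FHL08} gives the bicriteria ratio $O(\sqrt{\log n})$.

The work closest to ours is that of Lee~\cite{Lee19}, who gave a polynomial time $(\frac1{1-2\epsilon},O(\frac{\log k}{\epsilon}))$-bicriteria approximation for $k$-Vertex Separator and its subset version. His analysis of the spreading metric relaxation is tight. On a large cubic expander, a uniform vertex length $O(1/\log k)$ is feasible for that relaxation, while $\OPT=\Omega(n)$.

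\paragraph{Fixed Parameter Tractability.}
The case $k=1$ is Vertex Cover, so some loss is unavoidable even for fixed $k$. Lee~\cite{Lee19} gave a true $O(\log k)$-approximation in time $n^{O(1)}+2^{O(k)}n$. He also showed that achieving this ratio in polynomial time for all $k$ would give a polylogarithmic approximation for Densest $k$-Subgraph.

For $k$-Edge Separator, Gupta et al.~\cite{GLLMW19} gave a $(2+\epsilon)$-approximation in time $2^{O(k\log(k/\epsilon))}n^{O(1)}$. They use the fact that a deleted edge borders only two components, which has no analogue for vertices. Their constant factor algorithms for $k$-Subset Edge Separator take time $n^{k+O(1)}$, or time exponential in the maximum degree.

\paragraph{Vertex Deletion Problems.}
{\em $k$-Path Transversal} asks for a smallest vertex set that meets every simple path on $k$ vertices. Lee~\cite{Lee19} approximated it within $O(\log k)$ through $k$-Subset Vertex Separator. Gupta et al.~\cite{GLLMW19} made this algorithm faster and extended it to deletion to hereditary classes of treewidth at most $k$. They asked whether $k$-Subset Vertex Separator has an $(O(1),O(1))$-bicriteria approximation. Later papers treat weighted deletion problems, with larger ratios~\cite{Wlo24,WZLL26}. To our knowledge, no ratio $o(\log k)$ was known for any of these vertex problems, even in time $n^{f(k)}$.

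\subsection{Our Results and Applications}
Throughout, $k\ge3$. Our algorithms are randomized. The output always satisfies the stated structural condition, and it satisfies the cost bound with probability at least $1/2$. Keeping the best of $n$ runs raises this probability to $1-2^{-n}$.

\begin{thm}\label{thm:main}
For every $\epsilon\in(0,1]$, $k$-Vertex Separator has a
$\big(1+\epsilon,\ O(\ratio+\frac{\sqrt{\log k}}{\epsilon})\big)$-bicriteria approximation algorithm with running time $2^kn^{O(1)}$.
\end{thm}

With $\epsilon=1$, every remaining component has at most $2k$ vertices and can be solved optimally by trying all its subsets. An optimal solution for $G$ restricts to a feasible solution in each component, so this deletes at most $\OPT$ further vertices.

\begin{cor}\label{cor:main}
$k$-Vertex Separator has an $O(\ratio)$-approximation algorithm with running time $2^{O(k)}n^{O(1)}$.
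\end{cor}

Since $ab\le a^2+b^2$, this running time is also $n^{O(1)}+2^{O(k)}$. Thus Corollary~\ref{cor:main} improves the true approximation of~\cite{Lee19} within the same time bound. Unlike the bicriteria algorithm of~\cite{Lee19}, that of Theorem~\ref{thm:main} is polynomial only for $k=O(\log n)$.

For the subset version we allow a larger violation of the size bound. Let
\[
\gamma(k):=4\exp\big((\ln k)^{1/3}\big)=k^{o(1)}.
\]

\begin{thm}\label{thm:subset}
$k$-Subset Vertex Separator has a $(\gamma(k),O(\ratio))$-bicriteria approximation algorithm with running time $2^kn^{O(1)}$.
\end{thm}

The first step of our algorithm also gives a constant ratio for the edge version in fixed parameter time, with no restriction on the degrees.

\begin{thm}\label{thm:edge}
$k$-Subset Edge Separator has an $O(1)$-approximation algorithm with running time $2^kn^{O(1)}$.
\end{thm}

\paragraph{$k$-Path Transversal.}
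We combine Theorem~\ref{thm:subset} with the refinement scheme of~\cite{GLLMW19} to improve the $O(\log k)$ ratios mentioned above.

\begin{thm}\label{thm:path}
$k$-Path Transversal has an $O(\ratio)$-approximation algorithm with running time $2^{k^{1+o(1)}}n^{O(1)}$. The same ratio is achievable in time $f(k)n^{O(1)}$, for some function $f$, for vertex deletion to treewidth, pathwidth or treedepth at most $k$.
\end{thm}

We do not settle whether a constant ratio is possible for these vertex problems.

\section{Techniques}
The algorithm has three steps, which we outline for $R=V$.

\paragraph{1. Cluster Relaxation.}
We replace spreading metrics by an LP with one variable for every set of at most $k$ vertices. Gupta et al.~\cite{GLLMW19} used such sets as labels for the edge problem. The LP gives vertex lengths $x_v$ of total $O(\OPT)$. Through the rounding of Kleinberg and Tardos~\cite{KT02}, it also gives a random partition, with parts of size at most $k$, that cuts each edge $uv$ with probability $O(x_u+x_v)$.

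To solve the LP approximately, we adapt Karger's contraction algorithm~\cite{Kar93}. When $R\ne V$, we contract pairs of terminals in proportion to the flow between them in a Lov\'asz--Cherkassky multiflow.

\paragraph{2. Decomposition by Prediction.}
We cannot just delete an endpoint of every cut edge, because a vertex of large degree may lie on a cut edge almost always. We need to smooth the partition first.

Take one sample $P_0$, and try to predict the part of $P_0$ that contains $v$ from $j$ other samples. These samples confine $v$ to a cell $A$ of their common refinement. Our prediction is the list of those parts of $P_0$ that contain at least an $e^{-t}$ fraction of $A$. Let $F_C(v)$ be the probability that the part $C$ is on this list. Then $F_C$ changes by $O(j(x_u+x_v))$ across {\em every} edge $uv$, and $\sum_CF_C(v)\le e^t$. We round the functions $F_C$ with the random threshold and random order of C\u{a}linescu et al.~\cite{CKR05}, in the vertex form used by Lee~\cite{Lee19}. This loses a factor $O(j(t+1))$.

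How long must the list be to contain the right part? It suffices that $t$ be a constant times $h_j$, the expected decrease of $\ln|A|$ caused by one more sample. These decreases telescope, so $\sum_{j\ge1}h_j\le\ln k$. We choose $j$ between about $(\ln k)^{2/3}$ and $(\ln k)^{5/6}$, with probability proportional to $1/j$. Then $\EE[jh_j]=O(\log k/\log\log k)$.

Telescoping an entropy over successive conditionings is familiar from correlation rounding~\cite{BRS11,RT12}. Fakcharoenphol et al.~\cite{FHRT03} gained a factor $\log\log k$ for $0$-Extension by telescoping over the radii of balls. The expander example rules out such a gain for spreading metrics. What we vary instead is the number of independent partitions.

\paragraph{3. Cleanup.}
The components now have at most $\gamma(k)k$ vertices. We halve their size $O((\log k)^{1/3})$ times with the algorithm of Feige et al.~\cite{FHL08}. Each halving costs $O(\sqrt{\log k})\cdot\OPT$, so the total is of lower order.

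\section{Algorithm for $k$-Vertex Separator}
Sections~\ref{sec:lp} and~\ref{sec:round} treat an arbitrary red set $R$. We assume $\OPT\ge1$, since the case $\OPT=0$ is easy to recognize. A {\em cluster} is a set $C\subseteq V$, not necessarily connected, with $|C\cap R|\le k$. We write $\delta(C)$ for the set of edges with exactly one endpoint in $C$. For a partition $P$ of $V$, the part containing $v$ is $P(v)$.

\subsection{Cluster Relaxation}\label{sec:lp}
The relaxation has a variable $x_v$ for each vertex and a variable $y_C$ for each cluster. The {\em load} of an edge $e$ is $y(e):=\sum_{C:\,e\in\delta(C)}y_C$.
\begin{alignat}{2}
\mbox{minimize}\quad & \sum_{v\in V}x_v && \notag\\
\mbox{subject to}\quad & \sum_{C\ni r}y_C\ge1 \qquad&& \forall r\in R \label{eq:cover}\\
& y(uv)\le x_u+x_v \qquad&& \forall uv\in E \notag\\
& x,y\ge0. &&\notag
\end{alignat}
Its value is at most $2\OPT$. Indeed, let $S^*$ be an optimal solution. Set $y_C=1$ for the components of $G-S^*$ and the singletons of $S^*$, set $x_v=2$ on $S^*$, and set all other variables to zero.

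The dual has variables $a_r\ge0$ for $r\in R$ and $b_e\ge0$ for $e\in E$. Write $a(C)=\sum_{r\in C\cap R}a_r$ and $b(E')=\sum_{e\in E'}b_e$. The dual maximizes $a(V)$ subject to
\begin{equation}\label{eq:dual}
b(\delta(\{v\}))\le1\quad\forall v\in V,\qquad\qquad a(C)\le b(\delta(C))\quad\forall\mbox{ clusters }C.
\end{equation}
We separate these constraints approximately, using the following classical theorem.

\begin{thm}[Lov\'asz~\cite{Lov76}, Cherkassky~\cite{Che77}]\label{thm:lc}
Consider an undirected graph with nonnegative edge capacities and a set of terminals. There is a feasible fractional multiflow on paths between distinct terminals with the following property. For each terminal $T$, the total flow on paths ending at $T$ equals the minimum capacity of a cut separating $T$ from all other terminals.
\end{thm}
Such a multiflow can be computed in polynomial time by linear programming.

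\begin{lem}\label{lem:oracle}
There is a randomized polynomial time procedure that, given $a,b\ge0$, either returns a cluster $C$ with $a(C)>b(\delta(C))$ or gives up. If some cluster $C^*$ has $a(C^*)>3b(\delta(C^*))$, it returns a cluster with probability at least $2^{-k}$.
\end{lem}
\begin{proof}
For $T\subseteq R$, let $\lambda(T):=\min\{b(\delta(C)):C\cap R=T\}$. This is a minimum cut computation. We maintain a partition of $R$ into {\em groups}, initially singletons, and repeat the following.
\begin{itemize}
\item If a group $T$ has $|T|\le k$ and $\lambda(T)<a(T)$, return a set attaining $\lambda(T)$.
\item Otherwise contract each group to a terminal, and compute the multiflow of Theorem~\ref{thm:lc} with capacities $b$. If it is zero, give up. If not, choose a pair of groups with probability proportional to the flow between them, and merge the two.
\end{itemize}
We claim that from any state in which $C^*\cap R$ is a union of $g$ groups, the procedure returns a cluster with probability at least $2^{-g}$. This proves the lemma, because initially $g\le k$. We use induction on the total number of groups.

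Suppose that the first step does not return. Let $f_{\rm in}$ be the total flow between groups inside $C^*$. Let $f_{\rm out}$ be the total flow between groups inside $C^*$ and groups outside it. The latter flow crosses $\delta(C^*)$, so $f_{\rm out}\le b(\delta(C^*))$. Every group inside $C^*$ has at most $k$ elements, and therefore
\[
2f_{\rm in}+f_{\rm out}=\sum_{\text{groups }T\subseteq C^*}\lambda(T)\ \ge\ a(C^*)\ >\ 3f_{\rm out}.
\]
Hence $f_{\rm in}>f_{\rm out}\ge0$, and a merge takes place. Let $p$ be the probability that both merged groups are inside $C^*$, and $p'<p$ the probability that exactly one is. By induction, the success probability is at least $p\,2^{-(g-1)}+(1-p-p')2^{-g}\ge2^{-g}$.
\end{proof}

The next lemma is a standard use of approximate separation (see~\cite{GLS88,CV02}).

\begin{lem}\label{lem:solve}
In time $2^kn^{O(1)}$ one can compute a feasible solution $(x,y)$, with polynomially many nonzero entries, whose value is at most $6\OPT+1$ with probability at least $1-2^{-n}$.
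\end{lem}
\begin{proof}
For $\tau=1,2,\dots$, run the ellipsoid method on the system formed by~\eqref{eq:dual}, $a,b\ge0$ and $a(V)\ge\tau$. At each query point, first test all constraints other than those of non-singleton clusters. If they hold, run Lemma~\ref{lem:oracle} independently $2^kn^{O(1)}$ times. If no violated constraint is found, abandon this value of $\tau$.

Stop at the first $\tau$ that is not abandoned. We have $\tau\le n+1$, because the directly tested constraints imply $a_r\le b(\delta(\{r\}))\le1$. This run produces polynomially many clusters, to which we add the singletons, whose constraints already make the system infeasible. By duality, the primal LP restricted to these clusters has value less than $\tau$. We solve it and return the solution.

There are polynomially many queries in total. So with probability at least $1-2^{-n}$, a value $\tau'$ is abandoned only at a point where $a(C)\le3b(\delta(C))$ for every cluster $C$. At such a point $(a/3,b)$ is dual feasible, which gives $\tau'\le a(V)\le6\OPT$. Hence $\tau\le6\OPT+1$.
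\end{proof}

\begin{lem}\label{lem:partition}
Given $y\ge0$ that satisfies~\eqref{eq:cover}, one can sample in polynomial time a partition $P$ of $V$ into clusters such that $\Pr[P(u)\ne P(v)]\le2y(uv)$ for every edge $uv$.
\end{lem}
\begin{proof}
Let $m_v:=\sum_{C\ni v}y_C$. For $\theta\in(0,1)$, the set $Z_\theta:=\{v:m_v<\theta\}$ has no red vertex, so it is a cluster. There are at most $n$ distinct nonempty sets of this form. Increase the weight of each such set $Z$ by the measure of $\{\theta:Z_\theta=Z\}$. Now every vertex is covered with total weight at least $1$. The load of an edge $uv$ has grown by at most $|m_u-m_v|\le y(uv)$.

As in~\cite{KT02}, order the clusters of positive weight by drawing them one at a time, without replacement, in proportion to their weights. Assign each vertex to the first cluster that contains it. An edge $uv$ is cut only if the first cluster meeting $\{u,v\}$ contains exactly one of $u$ and $v$. Such clusters have total weight at most $2y(uv)$, while the clusters meeting $\{u,v\}$ have total weight at least $1$.
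\end{proof}

\subsection{Decomposition by Prediction}\label{sec:round}
We now prove the rounding theorem.

\begin{thm}\label{thm:round}
Let $x_v\ge0$ for $v\in V$. Suppose that we can sample a random partition $P$ of $V$ into clusters with
\[
\Pr[P(u)\ne P(v)]\le x_u+x_v\qquad\forall uv\in E.
\]
Then, with polynomial time and polynomially many samples, we can find a random set $S\subseteq V$ such that every component of $G-S$ has at most $\gamma(k)k$ red vertices, and
\[
\Pr[v\in S]\le O\Big(\ratio\Big)\cdot\Big(x_v+\frac1n\Big)\qquad\forall v\in V.
\]
\end{thm}

We may assume $k\le n$. Let $z_v:=x_v+1/n$ and $N:=n^3$, and put
\[
L:=\ln k,\qquad J_0:=\lceil32L^{2/3}\rceil,\qquad J_1:=J_0\lceil L^{1/6}\rceil,\qquad
H:=\sum_{j=J_0}^{J_1}\frac1j,\qquad t_j:=\frac{16L}{jH}.
\]
Since $L>1$, we have $H\ge\ln(J_1/J_0)\ge\max(\ln2,\frac16\ln L)$. It follows that for $J_0\le j\le J_1$,
\begin{equation}\label{eq:param}
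t_j\le L^{1/3}\le L\qquad\mbox{and}\qquad j(t_j+4)\le\alpha:=\frac{16L}{H}+4J_1=O\Big(\ratio\Big).
\end{equation}

At any time, each vertex is {\em live}, {\em removed} or {\em disconnected}, and only live vertices change their status. We begin by removing every $v$ with $J_1z_v\ge1/8$. All other vertices are live. We then perform $4n$ independent rounds of the following form. All samples are partitions of the whole set $V$.
\begin{enumerate}
\item Choose $j\in\{J_0,\dots,J_1\}$ with probability $1/(jH)$. Sample a partition $P_0$. The {\em labels} of this round are the parts of $P_0$ and one extra symbol $\bot$.
\item For $i=1,\dots,N$, let $Q_i$ be the common refinement of $j$ fresh samples of $P$.
\item For $A\subseteq V$, define the list of labels
\[
\Lambda(A):=\begin{cases}
\{C\in P_0:\ |C\cap A\cap R|\ge e^{-t_j}|A\cap R|\} & \mbox{if }A\cap R\ne\emptyset,\\
\{\bot\} & \mbox{if }A\cap R=\emptyset.
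\end{cases}
\]
For each label $C$ and each $v\in V$, compute
\[
F_C(v):=\frac1N\,\big|\{i: C\in\Lambda(Q_i(v))\}\big|.
\]
\item Check that
\begin{equation}\label{eq:lip}
|F_C(u)-F_C(v)|\le jz_u+jz_v\qquad\mbox{for all labels $C$ and all $uv\in E$.}
\end{equation}
If this fails, skip Step 5.
\item Choose $X\in[1/4,1/3]$ uniformly, and process the labels in a uniformly random order. When $C$ is processed, do the following for each live vertex $v$.
\begin{itemize}
\item If $|F_C(v)-X|\le jz_v$, remove $v$.
\item If $F_C(v)>X+jz_v$, declare $v$ disconnected.
\end{itemize}
\end{enumerate}
After the last round we remove all vertices that are still live. The output $S$ is the set of removed vertices. Observe that $v$ is not live after a label $C$ with $F_C(v)+jz_v\ge X$ has been processed.

\begin{lem}\label{lem:size}
Every component of $G-S$ has at most $\gamma(k)k$ red vertices.
\end{lem}
\begin{proof}
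Let $uv$ be an edge of $G-S$. Suppose that $u$ is disconnected no later than $v$, while the label $C$ is processed. By~\eqref{eq:lip},
\[
F_C(v)+jz_v\ge F_C(u)-jz_u>X.
\]
Since $v$ is never removed, it is disconnected at the same time as $u$. So all vertices of a component are disconnected in the same round by the same label $C$, and they all have $F_C>1/4$.

If $C=\bot$, the component has no red vertex, because $F_\bot$ vanishes on $R$. Otherwise,
\[
\sum_{r\in R}F_C(r)=\frac1N\sum_{i=1}^N\ \sum_{A\in Q_i:\,C\in\Lambda(A)}|A\cap R|
\ \le\ \frac1N\sum_{i=1}^N\sum_{A\in Q_i}e^{t_j}|C\cap A\cap R|\ \le\ e^{t_j}k.
\]
Hence at most $4e^{t_j}k\le\gamma(k)k$ red vertices have $F_C>1/4$.
\end{proof}

The next lemma is where we gain the factor $\log\log k$. It shows that the short lists $\Lambda$ usually contain a correct label.

\begin{lem}\label{lem:progress}
Condition on any history in which $v$ is live at the start of a round. With probability at least $1/4$, it is not live at the end of that round.
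\end{lem}
\begin{proof}
For a cluster $A$, let $\phi(A):=\ln|A\cap R|$ if $A\cap R\ne\emptyset$, and $\phi(A):=-L$ otherwise. The function $\phi$ is monotone under inclusion and takes values in $[-L,L]$. For independent samples $P_1,P_2,\dots$ of $P$ and $j\ge1$, let
\[
\Phi_j:=\EE\big[\phi(P_1(v)\cap\dots\cap P_j(v))\big]\in[-L,L].
\]
In the round under consideration, define
\[
D_i:=\phi(Q_i(v))-\phi(Q_i(v)\cap P_0(v))\ge0,
\]
and call the index $i$ {\em bad} if $D_i\ge t_j$. Given $j$, the partition $P_0$ and the $j$ partitions that define $Q_i$ are $j+1$ independent samples of $P$. Thus $\EE[D_i\mid j]=\Phi_j-\Phi_{j+1}$. By Markov's inequality and the identity $jHt_j=16L$,
\[
\Pr[i\mbox{ is bad}]\le\sum_{j=J_0}^{J_1}\frac1{jH}\cdot\frac{\Phi_j-\Phi_{j+1}}{t_j}
=\frac{\Phi_{J_0}-\Phi_{J_1+1}}{16L}\le\frac18.
\]
By Markov's inequality again, with probability at least $1/2$ there are at most $N/4$ bad indices.

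Suppose that $i$ is not bad, and let $A=Q_i(v)$. If $A$ has no red vertex, then $\bot\in\Lambda(A)$. If it has one, then so does $A\cap P_0(v)$, as otherwise $D_i\ge L\ge t_j$. In that case $D_i<t_j$ implies $P_0(v)\in\Lambda(A)$. So when at most $N/4$ indices are bad,
\[
F_{P_0(v)}(v)+F_\bot(v)\ge3/4.
\]
One of the two terms is then at least $3/8>X$. Hence $v$ does not stay live, provided that Step 5 is executed.

It remains to bound the probability that~\eqref{eq:lip} fails. Fix $j$ and an edge $uv$. For all labels $C$ simultaneously, $|F_C(u)-F_C(v)|$ is at most the fraction of indices $i$ with $Q_i(u)\ne Q_i(v)$. This fraction is an average of $N$ independent indicators, each of mean at most $j(x_u+x_v)$. By Hoeffding's inequality, it exceeds $j(z_u+z_v)$ with probability at most $\exp(-2N(2/n)^2)=e^{-8n}$. So Step 5 is skipped with probability at most $n^2e^{-8n}\le1/4$.
\end{proof}

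The bound on the cost of one round follows the argument of~\cite{CKR05,Lee19}.

\begin{lem}\label{lem:cost}
Condition on any history in which $v$ is live at the start of a round. It is removed in that round with probability at most $24\alpha z_v$.
\end{lem}
\begin{proof}
Fix the outcome of Steps 1--3. Every list has at most $e^{t_j}$ labels, because the parts of $P_0$ are disjoint. Therefore $\sum_CF_C(v)\le e^{t_j}$. Since $v$ survived the initial removal, $jz_v<1/8$. So a label $C$ can remove $v$ only if $F_C(v)>1/8$. Let $C_1,\dots,C_p$ be the labels with this property, in nonincreasing order of $F_C(v)$. Then $p\le8e^{t_j}$.

If $C_s$ removes $v$, then $|F_{C_s}(v)-X|\le jz_v$. This event has probability at most $24jz_v$, since $X$ is uniform on an interval of length $1/12$. For such $X$, every $s'<s$ has $F_{C_{s'}}(v)+jz_v\ge X$. So $C_s$ must also be processed before all of $C_1,\dots,C_{s-1}$. This has probability $1/s$, independently of $X$. By~\eqref{eq:param}, the probability that $v$ is removed is at most
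\[
\sum_{s=1}^p\frac{24jz_v}{s}\le24jz_v(1+\ln8+t_j)\le24\alpha z_v.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Lemma~\ref{lem:size} gives the size bound. A vertex removed at the beginning has $\Pr[v\in S]=1\le8J_1z_v\le2\alpha z_v$. By Lemma~\ref{lem:progress}, any other vertex is live after $\ell$ rounds with probability at most $(3/4)^\ell$. Lemma~\ref{lem:cost} then gives
\[
\Pr[v\in S]\le\sum_{\ell\ge0}(3/4)^\ell\cdot24\alpha z_v+(3/4)^{4n}\le96\alpha z_v+\frac1n\le(96\alpha+1)z_v.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subset}]
Compute $(x,y)$ by Lemma~\ref{lem:solve}. The partition of Lemma~\ref{lem:partition} satisfies the hypothesis of Theorem~\ref{thm:round} with lengths $2x_v$. When $\sum_vx_v\le6\OPT+1$, the expected size of the output is at most $O(\ratio)\cdot(12\OPT+3)$. Markov's inequality completes the proof.
\end{proof}

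\subsection{Cleanup}
Now let $R=V$. A {\em vertex cut} of a connected graph is a partition $(A,B,T)$ of its vertices with $T\ne\emptyset$ and no edge between $A$ and $B$. Its {\em ratio} is $|T|/(|A\cup T|\cdot|B\cup T|)$. We allow $A$ or $B$ to be empty. In an $m$-vertex graph, all such trivial cuts have ratio $1/m$.

\begin{thm}[Feige, Hajiaghayi and Lee~\cite{FHL08}]\label{thm:fhl}
In an $m$-vertex connected graph, a vertex cut whose ratio is within a factor $O(\sqrt{\log m})$ of the minimum can be found in randomized polynomial time.
\end{thm}
By repetition, we may assume that all our calls to this algorithm succeed.

\begin{lem}\label{lem:cleanup}
Let $\epsilon\in(0,1]$ and $K\ge2k$. Suppose that every component of $G-S$ has at most $K$ vertices. In polynomial time, we can reduce this bound to $(1+\epsilon)k$ by removing
\[
O\big(\sqrt{\log K}\,(\log(K/k)+1/\epsilon)\big)\cdot\OPT
\]
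further vertices.
\end{lem}
\begin{proof}
Let $S^*$ be an optimal solution, and let $\beta=O(\sqrt{\log K})$ be the factor of Theorem~\ref{thm:fhl} for graphs with at most $K$ vertices. We work in phases. A phase reduces the current size bound $M$ to $M':=\max(M/2,(1+\epsilon)k)$. As long as some component $W$ has $m>M'$ vertices, apply Theorem~\ref{thm:fhl} to it, obtain a cut $(A,B,T)$ with $|A|\le|B|$, and remove $T$.

Let $s=|S^*\cap W|$, which is positive since $m>k$. Each component of $W-S^*$ has at most $k$ vertices. So these components can be divided greedily into two sides whose sizes differ by at most $k$. Together with $S^*\cap W$, the smaller side has at least $(m-k)/2$ vertices and the larger side has at least $m/2$. This is a cut of ratio at most $4s/(m(m-k))$. Since $|B\cup T|\le m$, we get
\[
|T|\le\frac{4\beta s}{M'-k}\,|A\cup T|.
\]
Charge $|T|$ evenly to the vertices of $A\cup T$. They are not charged again in this phase, because $T$ is removed and $|A|\le M/2\le M'$.

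Let $W_0$ be a component at the start of the phase. It has at most $M\le2M'$ vertices, and each is charged at most $4\beta|S^*\cap W_0|/(M'-k)$. Summing over $W_0$, the phase costs at most $8\beta\frac{M'}{M'-k}\OPT$. There are at most $\log_2(K/k)$ phases with $M'\ge2k$, and each costs at most $16\beta\OPT$. There are at most two other phases, and each costs at most $16\beta\OPT/\epsilon$.
\end{proof}

Run Theorem~\ref{thm:subset} with $R=V$, and then Lemma~\ref{lem:cleanup} with $K=\gamma(k)k$. Here $\log K=O(\log k)$ and $\log(K/k)=O((\log k)^{1/3})$. The number of removed vertices is
\[
O\Big(\ratio+(\log k)^{5/6}+\frac{\sqrt{\log k}}{\epsilon}\Big)\cdot\OPT,
\]
which proves Theorem~\ref{thm:main}.

\section{$k$-Path Transversal}
This section follows the refinement scheme of Gupta et al.~\cite{GLLMW19}. They state it for a constant violation of the size bound, so we repeat the short argument with the violation $\gamma$.

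Let $\mathcal H$ be a class of graphs that is closed under induced subgraphs and disjoint unions. Suppose that its members have tree decompositions with bags of size at most $k$. We seek a smallest set $S$ with $G-S\in\mathcal H$. Assume that an exact algorithm solves every instance with at most $n$ vertices and optimum at most $p$ in time $g(n,p)$.

\begin{fact}\label{fact:tw}
Suppose that a graph has a tree decomposition with bags of size at most $k$. For every red set $R$ and every integer $q\ge1$, one can delete at most $k|R|/q$ vertices so that each component has at most $q$ red vertices.
\end{fact}
\begin{proof}
Root the decomposition. While more than $q$ red vertices remain, take a deepest node whose subtree has more than $q$ remaining red vertices in its bags. Delete the bag of this node, and set aside all other remaining vertices in the bags of its subtree. The vertices set aside have no neighbor among those that remain. Each of their components lies in the bags of the subtree of one child, so it has at most $q$ red vertices. Every step disposes of more than $q$ red vertices and deletes at most $k$ vertices.
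\end{proof}

Let $q:=\lceil c_0k\ln k\rceil$, and let $c$ be the approximation ratio of Theorem~\ref{thm:subset} with parameter $q$. For a sufficiently large absolute constant $c_0$, we have $ck/q\le1/2$ and $c=O(\ratio)$. We maintain a feasible solution $R$, initially $V$, and improve it as follows.
\begin{itemize}
\item Run Theorem~\ref{thm:subset} with red set $R$ and parameter $q$, and let $S$ be the output.
\item Solve each component of $G-S$ exactly. Let $R'$ be the union of $S$ and these solutions, and replace $R$ by $R'$.
\end{itemize}
The set $R'$ is feasible because $\mathcal H$ is closed under disjoint unions. To bound its size, let $S^*$ be an optimal solution and apply Fact~\ref{fact:tw} to $G-S^*$. This shows that the separator instance has a solution of size at most $\OPT+k|R|/q$. Hence $|S|\le c\cdot\OPT+|R|/2$, with high probability after repetition. Since $\mathcal H$ is closed under induced subgraphs, the exact solutions have total size at most $\OPT$. Therefore
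\[
|R'|\le(c+1)\OPT+|R|/2.
\]
After $\lceil\log_2n\rceil+1$ iterations we have $|R|<2(c+1)\OPT+1$, so $R$ is an $O(\ratio)$-approximation.

The red vertices of a component of $G-S$ form a feasible solution for that component. So its optimum is at most $\gamma(q)q=k^{1+o(1)}$, and the total running time is
\[
\big(2^{O(k\log k)}+g(n,k^{1+o(1)})\big)\,n^{O(1)}.
\]

For $k$-Path Transversal, let $\mathcal H$ consist of the graphs with no path on $k$ vertices. In such a graph, the paths from the roots of a depth-first search forest give a tree decomposition with bags of size less than $k$. A $k$-vertex path can be found in time $2^{O(k)}n^{O(1)}$~\cite{AYZ95}. Branching on its vertices gives $g(n,p)=k^p2^{O(k)}n^{O(1)}$, so the total time is $2^{k^{1+o(1)}}n^{O(1)}$.

The graphs of treewidth, pathwidth or treedepth at most $k$ satisfy our assumptions with $k+1$ in place of $k$. For each of these classes, the deletion problem has an exact algorithm with running time $g'(k,p)n^{O(1)}$ for some function $g'$ (see~\cite{GLLMW19}). This proves Theorem~\ref{thm:path}.

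\appendix
\section{Algorithm for $k$-Subset Edge Separator}
Assume again that $\OPT\ge1$. Consider the LP that minimizes $\sum_{e\in E}y(e)$ subject to~\eqref{eq:cover} and $y\ge0$. Giving weight $1$ to each component of an optimal solution shows that its value is at most $2\OPT$. Its dual maximizes $a(V)$ over $a\ge0$, subject to $a(C)\le|\delta(C)|$ for all clusters $C$.

The proof of Lemma~\ref{lem:solve} applies with $b$ fixed to the all-ones vector. The only change is that the singleton constraints now give $\tau\le2|E|+1$. So in time $2^kn^{O(1)}$ we obtain a feasible $y$, whose value is at most $6\OPT+1$ with probability at least $1-2^{-n}$.

Sample a partition by Lemma~\ref{lem:partition}, and delete the edges between different parts. Every remaining component lies in a cluster, so the solution is feasible. When $y$ meets the above bound, the expected number of deleted edges is at most $12\OPT+2$. Markov's inequality now gives Theorem~\ref{thm:edge}.

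\end{document}
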